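\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathbb F}
\newcommand{\f}{\mathrm F}
\newcommand{\heading}[1]{\par\penalty-200\bigskip\noindent
  \textsl{#1}\par\nobreak\medskip}

\begin{document}

\title{A short route to canonical framings of $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

The tangent bundle $\tau_M$ of a closed connected oriented $3$-manifold $M$
can be trivialized in infinitely many ways up to homotopy. A homotopy class
of oriented trivializations of $\tau_M$ is called an {\it honest framing} of
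$M$. Replacing $\tau_M$ by $\varepsilon^1\oplus\tau_M$, its sum with a
trivial line bundle, gives the notion of a {\it stable framing}. Either kind
induces a spin structure, and this paper concerns the problem of listing
those which induce a given spin structure $\Sigma$.

The problem was solved by Kirby and Melvin \cite{km}, following Atiyah's
work on trivializations of $\tau_M\oplus\tau_M$ \cite{atiyah}. They attach
two integers to a stable framing, its degree $d$ and its Hirzebruch defect
$h$. Their main theorem (Theorem 2.6 of \cite{km}, with the classification
that precedes it) says that $(d,h)$ is a complete invariant within $\Sigma$,
that the pairs which occur are exactly those with
$$
2d+h\ \equiv\ 2(1+r(M))+\mu(\Sigma) \pmod 4,
$$
and that this residue has the parity of $s(M)$. Here $\mu$ is Rohlin's
invariant, and $r$ and $s$ are the mod $2$ ranks of $H_1(M)$ and of its
torsion subgroup. The framings for which $(d,h)$ is smallest are called
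{\it canonical}. The honest case of the theorem is restated by Lescop
\cite[\S4.1]{lescop}, but we know of no proof other than the original one.

That proof has three stages. Obstruction theory makes the stable framings in
$\Sigma$ into an affine space over $\pi_3(SO_4)$. The effect of two
generators on $d$ and $h$ is then found, using a geometric picture of the
generators and the homomorphisms $\pi_3(SO_4)\to\pi_3(SO)\to\pi_3(SU)$.
Finally one point of the resulting lattice is located with the help of a
simply connected spin $4$-manifold bounded by $M$, such as Kaplan's theorem
on even surgery provides \cite{kaplan}.

Our aim is to replace these stages by one direct calculation. Take {\sl any}
connected spin $4$-manifold $W$ that serves to define $\mu(\Sigma)$, and
identify its tangent spaces with the quaternions. Every stable framing in
$\Sigma$ then has the form $x\mapsto ax\bar b$ for two maps
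$a,b\colon M\to S^3$, and we show that
\begin{equation}\tag{$*$}
\begin{aligned}
h-2d\ &=\ 4\deg a-2\chi(W)-3\sigma(W),\\
h+2d\ &=\ 4\deg b+2\chi(W)-3\sigma(W),
\end{aligned}
\end{equation}
where $\chi$ is the Euler characteristic and $\sigma$ the signature. Since
maps to $S^3$ are classified by degree, the completeness of the invariants,
the shape of the lattice and its position can all be read off at once. Only
the parities of $\chi(W)$ and $\sigma(W)$ remain to be found, and one exact
sequence gives both. No group action is constructed, the groups
$\pi_3(SO_n)$ do not appear, and $W$ is never simplified by surgery or given
a handle decomposition.

The ingredients are classical; what is offered here is the shorter route
through them. Two-sided quaternion multiplication was used by Milnor
\cite{milnor7} to describe the $4$-plane bundles over $S^4$ and their
characteristic classes, and the combinations $p_1\pm2e$ occur in the work of
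Hirzebruch and Hopf on closed $4$-manifolds \cite{hh}. For honest framings,
the change in $p_1$ is expressed as the degree of a map $M\to SO_3$ in
\cite[\S4.1]{lescop}. The exact sequence argument is the semicharacteristic
count of Kervaire and Milnor \cite[\S5]{kerm} (see also \cite{kervaire}),
and the device of running it over two fields is that of Lusztig, Milnor and
Peterson \cite{lmp}.

Definitions and the textbook facts we need are collected in \S1, and the
proof occupies \S2. No result of \cite{km} is used. In \S3 we interpret the
two lines of $(*)$: a stable framing amounts to a pair of honest ones, and
it is canonical exactly when both of them are. This explains why a spin
structure has either one or four canonical stable framings.


\section{Preliminaries}

All manifolds are smooth, and $M$ is a closed connected oriented
$3$-manifold. Write $\nu$ for the positive unit section of $\varepsilon^1$.
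When $M=\partial W$ we regard $\nu$ as the outward normal, so that
$\tau_W|M=\varepsilon^1\oplus\tau_M$ as oriented bundles.

A spin structure on an oriented bundle of rank at least $3$ is a homotopy
class of oriented trivializations over the $2$-skeleton; adding
$\varepsilon^1$ does not change the set of spin structures. Fix a spin
structure $\Sigma$ on $M$, and let $\f_\Sigma$ and $\F_\Sigma$ be the sets
of honest and of stable framings which induce it.

\heading{The invariants}

The coordinates of $\nu$ in a stable framing $\phi$ define, after
normalization, a map $M\to S^3$. Its degree is the {\it degree} $d(\phi)$.
The {\it Hirzebruch defect} is
$$
h(\phi)=p_1(W,\phi)-3\sigma(W),
\qquad\text{where}\quad p_1(W,\phi)=-c_2(\tau_W\otimes\C,\phi)
$$
and $W$ is a compact oriented $4$-manifold with boundary $M$. The invariants
of an honest framing $\varphi$ are those of $\nu\oplus\varphi$.

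Here the integer $c_2(\omega,\phi)$, for a complex $n$-plane bundle $\omega$
over $W$ with a complex framing $\phi$ over $M$, is the obstruction to
extending the last $n-1$ vectors of $\phi$ to independent sections over $W$
(cf.\ \cite[\S14]{ms}). It depends only on the homotopy class of $\phi$, and
is unchanged by adding a product bundle with its constant framing. For $n=2$
it counts the zeros of a generic extension of the second vector, with signs
given by the complex orientation of the fibers.

The Rohlin invariant is $\mu(\Sigma)=\sigma(W) \bmod 16$, where $W$ is a
compact connected spin $4$-manifold with spin boundary $(M,\Sigma)$. The
existence of such a $W$, and the fact that $h$ and $\mu$ do not depend on
the choices made, are presupposed by the statement of the theorem (see
\cite{kirby}). Finally, set
$$
r(M)=\dim H_1(M;\Z_2),\qquad s(M)=r(M)-\dim H_1(M;\R),
$$
so that $s(M)$ is the dimension of $\operatorname{Tor}H_1(M)\otimes\Z_2$.

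\heading{Standard facts}

Besides Lefschetz duality and covering space theory, we use the following.

\begin{enumerate}
\item[$\bullet$] (Hopf \cite[\S7]{milnor}) The degree is a bijection from
the set of homotopy classes of maps $M\to S^3$ to $\Z$.
\item[$\bullet$] (Poincar\'e--Hopf \cite[\S6]{milnor}) A vector field on $W$
with isolated zeros, pointing outward along $M$, has index sum $\chi(W)$.
Also, the index sum of a map $v\colon W\to\R^4$ with isolated interior zeros
is the degree of $v/|v|$ on $M$.
\item[$\bullet$] (Wu \cite[\S11]{ms}) If $X$ is a closed oriented
$4$-manifold, then $x\cdot x=\langle w_2(X),x\rangle$ for every
$x\in H_2(X;\Z_2)$.
\end{enumerate}

\heading{Quaternions}

Orient the quaternions $\HH$ by the basis $1,i,j,k$, and let $S^3$ be the
group of unit quaternions. Multiplication $S^3\times S^3\to S^3$ pulls the
generator of $H^3(S^3)$ back to the sum of the generators of the two
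factors. Hence for maps $a,b\colon M\to S^3$, multiplied pointwise,
$$
\deg(ab)=\deg a+\deg b \qquad\text{and}\qquad \deg\bar a=-\deg a .
$$

Write $L_q$ and $R_q$ for left and right multiplication by $q$. The
universal cover of $SO_4$ is $S^3\times S^3$, with $(a,b)$ lying over the
rotation $L_aR_{\bar b}\colon x\mapsto ax\bar b$. This cover is
$2$-connected, and in particular $\pi_2(SO_4)=0$.

Letting complex scalars act on the right identifies $\HH$ with $\C^2$, with
basis $1,j$. The complex orientation is given by $1,i,j,ji$, and since
$ji=-k$ it is {\sl opposite} to the one chosen above. In this basis $L_q$ is
a complex $2\times2$ matrix $Q(q)$, and $Q$ extends to the usual isomorphism
of algebras $\HH\otimes_\R\C\cong M_2(\C)$.


\section{The classification of framings}

Fix a compact connected spin $4$-manifold $W$ with spin boundary
$(M,\Sigma)$, and abbreviate $\chi=\chi(W)$ and $\sigma=\sigma(W)$.

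\heading{Framings as pairs of maps}

Since its boundary is nonempty, $W$ deformation retracts to a $3$-complex.
As $\pi_2(SO_4)=0$, the spin structure extends over the $3$-cells, and so
comes from a trivialization $\tau_W=W\times\HH$. Fix one, and give $W$ the
resulting metric. The outward unit normal becomes a map
$\nu\colon M\to S^3$, and $\deg\nu=\chi$ by Poincar\'e--Hopf.

By Gram--Schmidt we may take all real frames to be orthonormal. A frame
field on $\tau_W|M$ is then a map $g\colon M\to SO_4$, the frame vectors
being the images of $1,i,j,k$. For $a,b\colon M\to S^3$, let $\phi_{a,b}$
denote the frame field $L_aR_{\bar b}$, and also its homotopy class.

\begin{lem}\label{lem:ab}
The frame fields $\phi_{a,b}$ have the following properties.
\begin{enumerate}
\item[a)] {\rm(spin)} \ They are exactly the frame fields which induce
$\Sigma$.
\item[b)] {\rm(degree)} \ $d(\phi_{a,b})=\chi-\deg a+\deg b$.
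\item[c)] {\rm(Pontrjagin number)} \ $p_1(W,\phi_{a,b})=2\deg a+2\deg b$.
\end{enumerate}
\end{lem}

\begin{proof}
The constant frame field induces $\Sigma$. So $g$ induces $\Sigma$ if and
only if it is null-homotopic on the $2$-skeleton of $M$, that is, if and
only if it lifts to the $2$-connected cover $S^3\times S^3$. This proves a).
The coordinates of $\nu$ in $\phi_{a,b}$ are given by the quaternion
$\bar a\nu b$, and taking degrees proves b).

For c) we may deform $L_aR_{\bar b}$ through maps $M\to GL_4(\C)$. This
group is connected, so conjugating a map by a constant matrix does not
change its homotopy class. We use three such conjugations. The identity
$x\bar b=\overline{b\bar x}$ shows that $R_{\bar b}$ is conjugate to $L_b$.
Left multiplication in $\HH\otimes\C=M_2(\C)$ acts on each column
separately, so $L_q$ is conjugate to $Q(q)\oplus Q(q)$.\footnote
{A splitting into two blocks, credited to Hughes, is also used in
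\cite[\S1]{km}. The blocks are printed there as $Q^{-1}$, which cannot be
literally right since $q\mapsto Q(q)^{-1}$ reverses products. Our minus sign
comes instead from the orientation of $\C^2$, as in
\cite[Remark 2.4]{km}, and the resulting values of $p_1$ agree with theirs.}
Exchanging the blocks conjugates $I\oplus Q(q)$ to $Q(q)\oplus I$. Thus,
with $q=ab$,
$$
L_aR_{\bar b}\ \simeq\ L_q\ \simeq\ (Q(q)\oplus I)(I\oplus Q(q))\ \simeq\
Q(q^2)\oplus I .
$$
Discard the constant block. What is left is a framing of $\C^2=\HH$ over $M$
whose second vector is $q^2j$, a map of degree $2\deg q$. As the complex
orientation is the opposite one, $c_2=-2\deg q$, and so
$p_1=2\deg q=2\deg a+2\deg b$.
\end{proof}

\heading{The Euler characteristic and the signature}

The next lemma needs no assumption on the fundamental group of $W$.

\begin{lem}\label{lem:parity}
$\chi\equiv1+r(M)$ and $\sigma\equiv s(M) \pmod 2$.
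\end{lem}

\begin{proof}
Take coefficients in a field $K$, and put $\beta_i=\dim H_i(W)$. Since $M$
and $W$ are connected, there is an exact sequence
$$
H_2(W)\to H_2(W,M)\to H_1(M)\to H_1(W)\to H_1(W,M)\to0 .
$$
By duality the two relative groups have dimensions $\beta_2$ and $\beta_3$,
and the first map is the intersection form of $W$, of rank $\rho_K$ say.
Hence $(\beta_2-\rho_K)-\dim H_1(M)+\beta_1-\beta_3=0$. Since
$\chi=1-\beta_1+\beta_2-\beta_3$, this gives
$$
\chi\ \equiv\ 1+\dim H_1(M;K)+\rho_K \pmod2 .
$$

Let $K=\Z_2$. The class $w_2$ of the double of $W$ vanishes on $W$, so Wu's
formula gives $x\cdot x=0$ for all $x\in H_2(W;\Z_2)$. An alternating form
has even rank, and the first congruence follows. Now let $K=\R$. Then
$\rho_K\equiv\sigma$, so
$\sigma\equiv\chi-1-\dim H_1(M;\R)\equiv s(M)$.
\end{proof}

\heading{The main theorem}

\begin{thm}[Kirby--Melvin]\label{thm:main}
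Let $\Sigma$ be a spin structure on a closed connected oriented $3$-manifold
$M$, and let $\lambda$ be the residue of $2(1+r(M))+\mu(\Sigma)$ mod $4$.
\begin{enumerate}
\item[a)] {\rm(stable framings)} \ The pair $(d,h)$ maps $\F_\Sigma$
bijectively onto
$$
\Lambda_\lambda=\{(d,h)\in\Z^2 : 2d+h\equiv\lambda \pmod 4\}.
$$
\item[b)] {\rm(honest framings)} \ The defect $h$ maps $\f_\Sigma$
bijectively onto the integers congruent to $\lambda$ mod $4$. Thus
$\varphi\mapsto\nu\oplus\varphi$ identifies $\f_\Sigma$ with the set of
elements of degree zero in $\F_\Sigma$.
\item[c)] {\rm(parity)} \ $\lambda\equiv s(M)\pmod2$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lem:ab}, the elements of $\F_\Sigma$ are the $\phi_{a,b}$, and
their invariants satisfy $(*)$:
$$
h-2d=4\deg a-2\chi-3\sigma,\qquad h+2d=4\deg b+2\chi-3\sigma .
$$
So $(d,h)$ determines the degrees of $a$ and $b$, hence their homotopy
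classes, and hence the stable framing. Both constants $\mp2\chi-3\sigma$ are
congruent mod $4$ to $2\chi+\sigma$, which is $\lambda$ by Lemma
\ref{lem:parity}. The two degrees are arbitrary, so $(h-2d,h+2d)$ runs over
all pairs of integers congruent to $\lambda$. Equivalently, $(d,h)$ runs
over $\Lambda_\lambda$. This proves a).

The first vector of $\phi_{a,b}$ is $a\bar b$, so the frame fields of the
form $\nu\oplus\varphi$ are those with $a=\nu b$. A homotopy of $b$ moves
$\phi_{\nu b,b}$ through frame fields of this form. For these $d=0$, and so
$h=4\deg b+2\chi-3\sigma$. Now b) follows from Hopf's theorem as before.
Finally $\lambda\equiv\sigma\equiv s(M)\pmod2$ by Lemma \ref{lem:parity}.
\end{proof}

\begin{rem}
The action and boundary formulas on which the proof in \cite{km} rests are
now consequences. The two generators of $\pi_3(SO_4)$ used there multiply
$a$ alone, or both $a$ and $b$, by a map of degree one. By Lemma
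\ref{lem:ab} they translate $(d,h)$ by $(-1,2)$ and $(0,4)$. Also
$\phi\in\F_\Sigma$ extends over $W$ if and only if $(d,h)=(\chi,-3\sigma)$.
Indeed any extension can serve as our trivialization of $\tau_W$, making
$a=b=1$, and the converse follows from the injectivity in Theorem
\ref{thm:main}a.
\end{rem}


\section{Canonical framings}

Following \cite{km}, an honest framing is {\it canonical} for $\Sigma$ if it
minimizes $|h|$ on $\f_\Sigma$, and a stable framing is {\it canonical} for
$\Sigma$ if it minimizes $2|d|+|h|$ on $\F_\Sigma$.

\heading{The two halves of a stable framing}

View a stable framing $\phi$ as a family of isometries from $\HH$ to the
fibers of $\varepsilon^1\oplus\tau_M$, and let
$u=\phi^{-1}(\nu)\colon M\to S^3$. Define the {\it halves} of $\phi$ by
$$
\phi^+(x)=\phi(ux)\qquad\text{and}\qquad\phi^-(x)=\phi(xu).
$$
Both send $1$ to $\nu$, and so are honest framings. The definition does not
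involve $W$; it is a quaternionic form of the familiar splitting of
$2$-forms on $\R^4$ into self-dual and anti-self-dual parts.

\begin{cor}\label{cor:halves}
The map $\phi\mapsto(\phi^+,\phi^-)$ is a bijection from $\F_\Sigma$ to
$\f_\Sigma\times\f_\Sigma$, and $h(\phi^\pm)=h(\phi)\pm2d(\phi)$. A stable
framing is canonical if and only if both of its halves are.
\end{cor}

\begin{proof}
For $\phi=\phi_{a,b}$ we have $u=\bar a\nu b$, and so
$\phi^+=\phi_{\nu b,\,b}$ and $\phi^-=\phi_{a,\,\bar\nu a}$. Each half has
degree zero and shares one of its two maps with $\phi$, so $(*)$ gives the
formula for $h(\phi^\pm)$. The bijection then follows from parts a) and b)
of Theorem \ref{thm:main}. Lastly
$$
2|d(\phi)|+|h(\phi)|=\max\{\,|h(\phi^+)|,\ |h(\phi^-)|\,\},
$$
and since the halves can be chosen independently, this is least exactly when
both $|h(\phi^+)|$ and $|h(\phi^-)|$ are.
\end{proof}

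If $\lambda$ is $0$ or $\pm1$, there is therefore a single canonical honest
framing, with $h=0$ or $\pm1$ respectively, and it is also the only
canonical stable framing. The remaining case $\lambda=2$ occurs when
$\mu(\Sigma)\equiv2r(M)\pmod4$. There are then two canonical honest
framings, with $h=\pm2$. Their four ordered pairs are the canonical stable
framings, with $(d,h)=(0,\pm2)$ and $(\pm1,0)$.

\heading{Examples}

\begin{ex} (The $3$-sphere) \ Let $W$ be the unit ball in $\HH$, so that
$\nu(q)=q$, $\chi=1$ and $\sigma=0$. The constant stable framing has
$(d,h)=(1,0)$. Its halves are $x\mapsto qx$ and $x\mapsto xq$, the left and
right invariant framings of $S^3$. These have defects $2$ and $-2$, and all
three framings are canonical.
\end{ex}

\begin{ex} (Even lens spaces) \ For even $p>0$, the lens space $L(p,1)$
bounds the disk bundle $W$ over $S^2$ with Euler number $-p$. This is spin,
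with $\chi=2$ and $\sigma=-1$, so the restriction $\phi$ of a framing of $W$
has $(d,h)=(2,3)$. Thus $h(\phi^-)=-1$, and $\phi^-$ is the canonical
framing for this spin structure. In the trivialization of $\tau_W$ it is
simply $(i\nu,j\nu,k\nu)$.
\end{ex}


\end{document}
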